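\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[On decompositions of iterates]{On decompositions of iterates of simple rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function $F$ of degree $m\geq 2$ is simple if none of its fibers has fewer than $m-1$ points. Pakovich proved that for $m\geq 4$ an iterate of such a function has, up to M\"obius transformations, only one decomposition into indecomposable rational functions. We give a short proof of this theorem, which consists in comparing the genera of two curves and uses neither monodromy groups nor number theory. The same proof applies to compositions of different simple functions of arbitrary degrees at least four.
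\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\C(z)$ have degree $m\geq 2$. We call $F$ {\it indecomposable} if it is not a composition of two rational functions of degree at least two, and {\it simple} if each fiber of the map $F:\CP\to\CP$ consists of $m$ or $m-1$ points. Thus, $F$ is simple exactly when all its critical points have multiplicity two and no two of them lie in the same fiber. Two decompositions
$$F_l\circ F_{l-1}\circ\dots\circ F_1=G_r\circ G_{r-1}\circ\dots\circ G_1$$
of a rational function into factors of degree at least two are {\it equivalent} if $r=l$ and
\begin{equation}\label{equiv}
G_i=\mu_i^{-1}\circ F_i\circ\mu_{i-1},\qquad 1\leq i\leq l,
\end{equation}
where $\mu_0,\mu_1,\dots,\mu_l$ are M\"obius transformations with $\mu_0=\mu_l=\mathrm{id}$.

The purpose of this paper is to give a simpler proof of the following theorem of Pakovich (\cite{ite}, Theorem 1.1). In \cite{ite} it is the basis for describing the functions that commute with $F$, share its measure of maximal entropy, or are semiconjugate to it.

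\begin{theorem}\label{t1}
If a rational function $F$ of degree $m\geq 4$ is simple, then for each $l\geq 1$ all decompositions of $F^{\circ l}$ into indecomposable factors are equivalent to $F\circ F\circ\dots\circ F$.
\end{theorem}

We deduce Theorem \ref{t1} from a statement in which iterates do not appear.

\begin{theorem}\label{t2}
Suppose that non-constant rational functions $F,X,A,B$ satisfy
\begin{equation}\label{main}
F\circ X=A\circ B,
\end{equation}
where $F$ is simple of degree $m\geq 4$ and $\deg A\geq 2$. Then there is a rational function $R$ such that
$$A=F\circ R\qquad\text{and}\qquad X=R\circ B.$$
\end{theorem}

Since $X$ is arbitrary here, we obtain at no extra cost the following generalization of Theorem \ref{t1}.

\begin{theorem}\label{t3}
If $F_1,F_2,\dots,F_l$ are simple rational functions, each of degree at least four, then all decompositions of $F_l\circ F_{l-1}\circ\dots\circ F_1$ into indecomposable factors are equivalent to the given one.
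\end{theorem}

The proof of Theorem \ref{t1} in \cite{ite} analyzes the curve $F(x)=A(y)$ for indecomposable $A$. If this curve is irreducible, a ramification count shows that its genus is positive. If it is reducible, the fact that $F$ has monodromy group $S_m$ is used to show that either $A=F\circ\mu$ with $\deg\mu=1$, or $\deg A=\binom{m}{k}$ with $1<k<m-1$. The last possibility is excluded by a sharpened form of the Sylvester--Schur theorem on prime factors of binomial coefficients. Finally, in order to cancel $F$ on the left, it is shown that the curve
$$h_F:\ \frac{F(x)-F(y)}{x-y}=0$$
is irreducible of genus $(m-2)^2$. At that step, only the positivity of the genus is needed.

Our observation is that the exact value of this genus makes all the other steps unnecessary, because $(m-2)^2$ is the {\it largest} genus that an irreducible curve of degree at most $m-1$ in each variable can have. Once a common right factor of $X$ and $B$ is removed from \eqref{main}, we have $\deg B\leq m$. If $\deg B\geq 2$, then $X$ maps any component of $h_B$ onto $h_F$. The genus of this component is at most that of $h_F$, so the map has degree one, and this forces $\deg A=1$. It does not matter whether the curve $F(x)=A(y)$ is reducible.

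The separate ingredients of this argument occur in earlier work of Pakovich. The statement of Lemma \ref{l1} below is contained in Theorem 2.4 of \cite{ite} and its proof (see also \cite{pq}); we prove it directly, by checking that $h_F$ is smooth. The inequality $\deg B\leq m$ is standard, and is applied to decompositions of iterates in \cite{per}, Theorem 1.3. The idea of studying \eqref{main} through the non-diagonal components of $F(x)=F(y)$ comes from \cite{tame} and \cite{low}, whose genus estimates imply Theorem \ref{t2} when $\deg A$ is large enough in terms of $m$. What we add is the use of the maximality of the genus of $h_F$, which removes any restriction on $\deg A\geq 2$. We also mention that Zhang \cite{zh} has proved an analogue of Theorem \ref{t1} in higher dimensions. His method uses the monodromy action on the tree of preimages and requires assumptions on the postcritical set.

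In the second section, we compute the genus of $h_F$ and prove Theorems \ref{t1}--\ref{t3}, using no results from the papers just cited. In the third section, which is not needed for these proofs, we show that the same argument recovers the theorem of \cite{per} on simple functions of degree three.

\section{Decompositions of compositions of simple functions}

\subsection{Curves in $\CP\times\CP$}
A polynomial of degree $p$ in $x$ and $q$ in $y$, made homogeneous in each variable, defines a curve of {\it bidegree} $(p,q)$ in $\CP\times\CP$. By the genus $g(C)$ of an irreducible curve $C$, and by maps and meromorphic functions on $C$, we mean those of its desingularization. Besides the L\"uroth theorem, we need only the following textbook facts (see \cite{har}: Chapter V, Examples 1.4.3, 1.5.2, 3.9.2 and Exercise 1.3, and Chapter IV, Corollary 2.4).

\begin{enumerate}
\item[(a)] Curves of bidegrees $(p,q)$ and $(p',q')$ have intersection number $pq'+p'q$. In particular, they meet if this number is positive.
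\item[(b)] An irreducible curve of bidegree $(p,q)$ has genus at most $(p-1)(q-1)$, with equality if the curve is smooth.
\item[(c)] (Riemann--Hurwitz) A holomorphic map $C\to C'$ of degree $k\geq 1$ between compact Riemann surfaces satisfies $k(g(C')-1)\leq g(C)-1$, with equality if and only if it is unramified.
\end{enumerate}

Let $B=P/Q$ be a rational function of degree $d\geq 2$, where $P$ and $Q$ are coprime polynomials. We denote by $h_B$ the curve of bidegree $(d-1,d-1)$ defined by the polynomial
\begin{equation}\label{hb}
\frac{P(x)Q(y)-Q(x)P(y)}{x-y}=Q(x)Q(y)\,\frac{B(x)-B(y)}{x-y}.
\end{equation}
On the diagonal $x=y$ this polynomial equals $Q(x)^2B'(x)\not\equiv 0$, so the diagonal is not a component of $h_B$. Since $B$ is non-constant, $h_B$ contains no vertical or horizontal line either. Hence the bidegree $(p,q)$ of any component of $h_B$ satisfies
\begin{equation}\label{pq}
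1\leq p\leq d-1,\qquad 1\leq q\leq d-1.
\end{equation}

\subsection{The genus of $h_F$}

\begin{lemma}\label{l1}
For a simple rational function $F$ of degree $m\geq 2$, the curve $h_F$ is irreducible and $g(h_F)=(m-2)^2$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a point of $h_F$, so that $F(a)=F(b)$. After M\"obius changes of coordinates in the source and the target of $F$, we may assume that $a$, $b$, and $F(a)$ are finite. By \eqref{hb}, near $(a,b)$ the polynomial defining $h_F$ differs by a non-vanishing factor from
$$\Phi(x,y)=\frac{F(x)-F(y)}{x-y}.$$
If $a\neq b$, the gradient of $\Phi$ at $(a,b)$ is
$$\frac{1}{a-b}\,\bigl(F'(a),\,-F'(b)\bigr).$$
It is non-zero, because a fiber of $F$ does not contain two critical points. If $a=b$, then $F'(a)=\Phi(a,a)=0$, and the gradient is
$$\tfrac12\,\bigl(F''(a),\,F''(a)\bigr).$$
It is non-zero, because critical points of $F$ have multiplicity two.

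Thus, the polynomial defining $h_F$ has non-zero differential at each of its zeros in $\CP\times\CP$. If it were a product of two non-constant factors, these factors would have a common zero by (a) and \eqref{pq}, and the differential would vanish there. So $h_F$ is irreducible and smooth, and (b) gives its genus.
\end{proof}

\subsection{The equation $F\circ X=A\circ B$}

\begin{proof}[Proof of Theorem \ref{t2}]
By the L\"uroth theorem, $\C(X,B)=\C(W)$ for some rational function $W$. Write $X=X_1\circ W$ and $B=B_1\circ W$. Then $\C(X_1,B_1)=\C(z)$ and $F\circ X_1=A\circ B_1$, and it suffices to prove the theorem for $X_1,B_1$ in place of $X,B$. We may therefore assume that
\begin{equation}\label{gen}
\C(X,B)=\C(z).
\end{equation}
Put $d=\deg B$. If $d=1$, then $R=X\circ B^{-1}$ is the required function. We assume that $d\geq 2$ and derive a contradiction.

By \eqref{main}, the function $X$ is a root of the equation $F(T)=A(B)$, which has degree $m$ in $T$ over the field $\C(B)$. Hence, by \eqref{gen},
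\begin{equation}\label{dm}
d=[\C(z):\C(B)]=[\C(X,B):\C(B)]\leq m.
\end{equation}

Let $C$ be an irreducible component of $h_B$, and let $(p,q)$ be its bidegree. The coordinates $x$ and $y$ are distinct non-constant meromorphic functions on $C$ with $B(x)=B(y)$. Equality \eqref{main} gives $F(X(x))=F(X(y))$. On the other hand, $X(x)\not\equiv X(y)$. Indeed, otherwise the embeddings of $\C(z)$ into the function field of $C$ given by $z\mapsto x$ and $z\mapsto y$ would agree on both $X$ and $B$, and \eqref{gen} would give $x\equiv y$. Therefore,
$$\varphi(x,y)=(X(x),X(y))$$
is a non-constant map from $C$ to the curve $h_F$, which is irreducible by Lemma \ref{l1}, and we have a commutative diagram
\begin{equation}\label{diag}
\begin{CD}
C @>\varphi>> h_F\\
@VxVV @VVxV\\
\CP @>X>> \CP.
\end{CD}
\end{equation}
Its vertical arrows have degrees $q$ and $m-1$. Thus, for $k=\deg\varphi$,
\begin{equation}\label{deg}
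k(m-1)=q\deg X.
\end{equation}

Since $g(h_F)=(m-2)^2$ by Lemma \ref{l1}, applying in turn (c), (b), \eqref{pq}, and \eqref{dm} we obtain
\begin{equation}\label{chain}
\begin{split}
k\bigl((m-2)^2-1\bigr)&\leq g(C)-1\leq (p-1)(q-1)-1\\
&\leq (d-2)^2-1\leq (m-2)^2-1.
\end{split}
\end{equation}
As $m\geq 4$, the number $(m-2)^2-1$ is positive. Hence $k=1$ and all the inequalities in \eqref{chain} are equalities, so that $d=m$ and $p=q=m-1$. Now \eqref{deg} gives $\deg X=1$. Comparing degrees in \eqref{main}, we get $\deg A=1$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
Theorem \ref{t1} is the case $F_1=\dots=F_l=F$ of Theorem \ref{t3}, which we prove by induction on $l$. Let
$$F_l\circ\dots\circ F_1=G_r\circ\dots\circ G_1,$$
where all $G_i$ are indecomposable. Applying Theorem \ref{t2} with $F=F_l$ and $A=G_r$, we find a rational function $\mu$ such that
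\begin{equation}\label{step}
G_r=F_l\circ\mu,\qquad F_{l-1}\circ\dots\circ F_1=\mu\circ G_{r-1}\circ\dots\circ G_1,
\end{equation}
where an empty composition means the identity. Since $G_r$ is indecomposable, $\mu$ is a M\"obius transformation. The second equality in \eqref{step} then shows that $l=1$ if and only if $r=1$, and in this case there is nothing more to prove. Otherwise, the induction hypothesis applies to this equality, with $\mu\circ G_{r-1}$ regarded as one factor. It gives $r=l$ and transformations $\mu_1,\dots,\mu_{l-2}$ which, together with $\mu_{l-1}=\mu$, satisfy \eqref{equiv}.
\end{proof}

\section{Simple functions of degree three}

The assumption $m\geq 4$ entered the proof only through the inequality $g(h_F)\geq 2$. For $m=3$ the curve $h_F$ has genus one, and Theorem \ref{t1} fails for some Latt\`es maps (\cite{ite}, Section 5). Here a {\it Latt\`es map} is a rational function $F$ of degree at least two for which there is a function $\nu:\CP\to\mathbb N$, equal to one outside a finite set, such that
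\begin{equation}\label{lat}
\nu(F(z))=\nu(z)\deg_zF,\qquad z\in\CP,
\end{equation}
where $\deg_zF$ is the multiplicity of $F$ at $z$. Pakovich showed that there are no other counterexamples of degree three (\cite{per}, Theorem 4.7). This too can be read off from \eqref{chain}.

\begin{theorem}\label{t4}
The conclusion of Theorem \ref{t1} holds for every simple rational function $F$ of degree three other than a Latt\`es map.
\end{theorem}

\begin{proof}
We use induction on $l$. The case $l=1$ is clear, since $\deg F$ is prime. For the inductive step \eqref{step}, it suffices to obtain the conclusion of Theorem \ref{t2} for $X=F^{\circ(l-1)}$. We follow the proof of that theorem. The reduction to \eqref{gen} replaces $X$ by a left factor of $F^{\circ(l-1)}$. By the induction hypothesis, the new function $X$ either has degree one or has the form $F\circ Y$.

Suppose that $d\geq 2$. Both ends of \eqref{chain} now vanish, so $d=3$, and $\varphi$ is unramified by (c). In particular, $\deg X=\deg A\geq 2$, whence $X=F\circ Y$. Let $V$ be the set of the four critical values of $F$. Each point of $V$ is a critical value of $X$. Since $\varphi$ is unramified, diagram \eqref{diag} shows that it is also a critical value of the projection $x:h_F\to\CP$.

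By the gradient formulas in the proof of Lemma \ref{l1}, this projection is ramified at $(a,b)$ only if $a\neq b$ and $b$ is a critical point of $F$. Then $a$ is a non-critical point of $F$ lying in $F^{-1}(V)$. There are exactly four such points, one over each point of $V$, so they form the set $V$ itself. Thus, \eqref{lat} holds with $\nu=2$ on $V$ and $\nu=1$ elsewhere, contrary to the hypothesis. Hence $d=1$, as required.
\end{proof}

\end{document}
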